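\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\ad{{\rm ad}\,}
\newcommand\im{{\rm Im}\,}
\newcommand\re{{\rm Re}\,}

\title{Fault tolerance with non summable interactions.\\ The critical exponent.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study a quantum computer whose qubits are permanently coupled by an unknown two body Hamiltonian. For couplings decaying like $r^{-\alpha}$ in dimension $D$, Aharonov, Kitaev and Preskill obtained an accuracy threshold when $\alpha>D$. We show that, with one instantaneous random pulse per qubit and per time step, a threshold exists for every $\alpha>D/2$, with polylogarithmic overhead. This exponent is optimal: for $\alpha\leq D/2$, no encoding in a large array protects a qubit during one time step. If the couplings may depend on a bath, the optimal exponent is $D$. For dipolar couplings in dimension three, the noise is shown to be local stochastic. The main tool is a holomorphic extension of the reduced propagator, with bounds that do not depend on the number of qubits.
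\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{Introduction.}\label{s1}

The purpose of this article is to determine how slowly the interactions between the qubits of a quantum computer may decay before error correction stops working. The computer is an array of $n$ fixed spins $1/2$, with Pauli matrices $\sigma_{i\mu}$ ($1\leq i\leq n$, $1\leq\mu\leq3$). Each gate lasts one unit of time. While the gates run, the spins also evolve under a noise Hamiltonian $\eps H(s)$, unknown to the user, where
\begin{equation}\label{1.1}
H(s)=\sum_{i,\mu}h_{i\mu}(s)\,\sigma_{i\mu}
+\frac12\sum_{i\neq j}\sum_{\mu,\nu}J_{i\mu,j\nu}(s)\,\sigma_{i\mu}\sigma_{j\nu},
\qquad |h_{i\mu}(s)|\leq1 .
\end{equation}
The coefficients are real and piecewise continuous in the time $s$. The matrix $J(s)$, of size $3n$, is symmetric and its entries vanish for $i=j$. The terms of (\ref{1.1}) need not commute.

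A threshold theorem asserts that arbitrarily long computations are possible once $\eps$ is below a positive constant. Such theorems were first proved for local stochastic faults (see \cite{AB}), then for local Hamiltonian noise \cite{TB,AGP}. For long range interactions, the reference result is due to Aharonov, Kitaev and Preskill \cite{AKP}. It allows the coefficients to be operators of a bath, and it requires the couplings of each qubit to be absolutely summable. For a decay $r^{-\alpha}$ in dimension $D$, this means $\alpha>D$. The extensions to Gaussian baths \cite{NP} and to many body couplings \cite{P} also assume absolute summability.

We know of no threshold theorem for (\ref{1.1}) in the range $\alpha\leq D$, which contains the dipolar interaction in a three dimensional array. Slowly decaying couplings and correlations are on the contrary studied as possible obstructions, see \cite{HL} and, recently, \cite{NC,VF}. Another line of work \cite{BGV} starts from a bound on the number of faults in each time step and allows them adversarial positions.

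We replace absolute summability by one of the two hypotheses below.

$(H_p)$ There is a symmetric matrix $K$ with nonnegative entries such that $|J_{i\mu,j\nu}(s)|\leq K_{ij}$ and $\sum_jK_{ij}^p\leq1$ for all $i$.

$(H_{op})$ The norm of $J(s)$, as an operator in the Euclidean space $\R^{3n}$, is at most $1$.

Suppose that the qubits sit at points $x_i\in\R^D$ with mutual distances at least $1$, and that
\begin{equation}\label{1.2}
|J_{i\mu,j\nu}(s)|\leq|x_i-x_j|^{-\alpha}.
\end{equation}
Then $(H_p)$ holds for every $p>D/\alpha$, up to a constant factor which is absorbed in $\eps$. The condition of \cite{AKP} is $(H_1)$, and one can take $p<2$ as soon as $\alpha>D/2$.

Circuits are run with the usual Pauli randomization \cite{K,WE}: between two time steps, each qubit receives one random pulse. In addition to (\ref{1.1}), we allow ordinary local faults of probability $\eps$. This {\it randomized run} is defined in Section \ref{s4}. Our main result reads as follows.

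\begin{theo}\label{t1.1}
Let $1\leq p<2$. There exist $\eps_0>0$ and $A\geq2$, depending only on $p$, with the following property. With any ideal circuit ${\cal C}$ having $L$ locations, and any $k\geq1$, one can associate a circuit ${\cal C}_k$ having at most $A^{k+1}L$ locations, such that, for every $\eps<\eps_0$ and every $H$ satisfying $(H_p)$, the output of the randomized run of ${\cal C}_k$ is within
\begin{equation}\label{1.3}
A\,L\,(\eps/\eps_0)^{2^k}
\end{equation}
of the output of ${\cal C}$, in total variation. This holds for any size of the array and any placement of the qubits of ${\cal C}_k$ in it.

In particular, there is an accuracy threshold for the couplings (\ref{1.2}) whenever $\alpha>D/2$.
\end{theo}

By (\ref{1.3}), an accuracy $\delta$ costs a factor polylogarithmic in $L/\delta$. The circuit ${\cal C}_k$ is a standard concatenated circuit, built on a code whose distance depends on $p$. Under the second hypothesis, no particular scheme is needed.

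\begin{theo}\label{t1.2}
Assume $(H_{op})$. The randomized run of any circuit has the same output law as the ideal circuit subjected to Pauli errors supported in a random set $F$ of locations, where
\begin{equation}\label{1.4}
\PP(S\subset F)\leq(C\eps)^{|S|}
\end{equation}
for every set $S$ of locations. The constant $C$ is universal.
\end{theo}

Inequality (\ref{1.4}) is the local stochastic condition assumed in most threshold theorems. Up to a constant, $(H_{op})$ holds for dipolar couplings in any three dimensional array with a minimal distance (Proposition \ref{p4.3}).

The last result shows that the exponents are optimal. Consider an array filling the cube $\{1,\dots,\ell\}^D$. A {\it memory} consists of a noiseless encoding of one qubit in the array, one time step without gates, and a noiseless decoding. The encoding and the decoding may share classical randomness, so that random pulses are allowed. The {\it fidelity} of the memory is its entanglement fidelity. The value $1/2$ is already reached by measuring the qubit and keeping the classical result.

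\begin{theo}\label{t1.3}
Fix $\eps\in(0,1]$ and $\delta>0$, and let $\ell$ be large enough.

$(i)$ If $\alpha\leq D/2$, then for every memory there is a Hamiltonian (\ref{1.1}) satisfying (\ref{1.2}) for which the fidelity is at most $1/2+\delta$.

$(ii)$ If $\alpha\leq D$, the same is true when the coefficients in (\ref{1.1}) may be selfadjoint operators of a bath, with the same bounds on their norms, and the bath has an arbitrary Hamiltonian of its own.
\end{theo}

Thus the critical exponent is $D/2$ for direct couplings, and the exponent $D$ of \cite{AKP} cannot be improved when a general bath is allowed.

The method comes from the work of Amour, Lascar and Nourrigat \cite{ALN} on fixed spins in the quantized radiation field. They bound the iterated commutators of the reduced propagator with linear fields by a product with one factor per field, whatever the number of modes. They express this as a growth estimate for a holomorphic extension of its symbol, and they obtain the decay of transition amplitudes by going to imaginary arguments. Here the probability of simultaneous faults is controlled by such an iterated commutator, and phase space translations become rotations of the spins.

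There is one essential difference. In \cite{ALN}, the commutator of a field with the interaction is bounded. Here its norm diverges with $n$, but it is sub-Gaussian with respect to the trace. We therefore estimate the holomorphic extension in the normalized Hilbert--Schmidt norm (Proposition \ref{p5.1}), and we deduce the commutator bounds from it.

Several other ingredients are borrowed. The use of this norm for long range spin systems is known from the study of light cones, see \cite{CL}, and the exponent $D/2$ occurs in heating bounds for couplings with random signs \cite{HPA}. We use the inequality of Berezin \cite{B} and Lieb \cite{L}. The selection of a thin binary tree of faults in Section \ref{s6} is modelled on the renormalization of strongly correlated percolation, in the form given by R\'ath \cite{R} after Sznitman.

Let us state the limits of the model. Pulses and resets are instantaneous, and their errors do not depend on which pulse is drawn. Non unital errors, such as relaxation, are allowed at the end of each step but not during it. Theorem \ref{t1.3} $(ii)$ shows that some restriction on the environment is necessary. The case $p=2$ and couplings of three or more qubits are not treated, and the constants are not optimized.

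Theorems \ref{t1.2}, \ref{t1.1} and \ref{t1.3} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7} respectively.

{\it Notations.} A Pauli string is a tensor product of identities and Pauli matrices. We set $\tau=2^{-n}{\rm Tr}$, $\|B\|_q=\tau(|B|^q)^{1/q}$, $\im B=(B-B^\star)/2i$ and $(\ad B)B'=[B,B']$. The operator norm is $\|B\|$, and $|w|_q$ is the $\ell^q$ norm of a vector $w$.

\section{Usual circuits in fault tolerance.}\label{s2}

\subsection{Locations.}\label{s2.A}

A circuit is a finite sequence of steps. At each step, the qubits are partitioned into {\it locations}. A location is either a pair of qubits carrying a CNOT gate, or a single qubit carrying a unitary gate, a measurement or a reset to $|0\rangle$. A waiting qubit carries the identity. Locations of different steps are considered as distinct. Qubits of the array which are not in use are waiting, and they are not counted in the size of the circuit.

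\subsection{Concatenated circuits.}\label{s2.B}

The ideal circuit ${\cal C}$ is written in the universal gate set of \cite{AB}, which contains the Hadamard and Toffoli gates. We need only the deterministic part of the threshold theorem of Aharonov and Ben-Or, which says that sparse sets of faults are harmless.

\begin{theo}[\cite{AB}]\label{t2.1}
For every integer $b\geq2$, there exists $A\geq2$ with the following property. For every ideal circuit ${\cal C}$ with $L$ locations and every $k\geq1$, one can construct a circuit ${\cal C}_k$, and nested partitions of its locations into $j$-rectangles $(0\leq j\leq k)$, such that:

$(i)$ A $0$-rectangle is a single location, a $j$-rectangle is the union of at most $A$ rectangles of order $j-1$, and there are at most $AL$ rectangles of order $k$.

$(ii)$ Let $F$ be a set of locations. Call a $0$-rectangle bad if it belongs to $F$, and a $j$-rectangle bad if it contains at least $b$ bad rectangles of order $j-1$. If no $k$-rectangle is bad, then, whatever errors occur at the locations of $F$, the output of ${\cal C}_k$ has the same law as the output of ${\cal C}$.
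\end{theo}

The circuit ${\cal C}_k$ is obtained by concatenating $k$ times a code whose distance is large enough in terms of $b$. Its gates are fixed in advance, and its output is read from the final measurements by a fixed classical rule. We write the physical gates of \cite{AB} with CNOT and one qubit gates, which only changes the constant $A$.

\section{Usual operators for spin systems.}\label{s3}

In this section, one step is fixed, together with its partition of the $n$ qubits into locations.

\subsection{Iterated commutators and complex rotations.}\label{s3.A}

The Pauli strings form an orthonormal basis for the norm $\|\cdot\|_2$. For a set $S$ of locations, let $\Pi_S$ be the orthogonal projection on the span of the strings acting non trivially on every location of $S$. One has $\Pi_S=\prod_{a\in S}(I-\tau_a)$, where $\tau_a$ is the normalized partial trace over $a$.

For each $a\in S$, choose an operator $\Sigma_a$ among the $\sigma_{i1}$ and $\sigma_{i3}$ with $i\in a$. There are at most $4^{|S|}$ such choices $\Sigma$. For an operator $B$ and $z\in\C^S$, set
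\begin{equation}\label{3.1}
B(z)=e^{iM(z)}Be^{-iM(z)},\qquad M(z)=\frac12\sum_{a\in S}z_a\Sigma_a .
\end{equation}
For $\lambda\geq1$, let $\Omega_\lambda$ be the set of $z\in\C^S$ with $|\im z_a|\leq\log\lambda$ for all $a$.

\begin{prop}\label{p3.1}
With $r=|S|$, one has for every $\lambda\geq1$,
\begin{equation}\label{3.2}
\|\Pi_SB\|_2^2\leq\max_\Sigma\Big\|\Big(\prod_{a\in S}\ad\Sigma_a\Big)B\Big\|_2^2
\leq\Big(\frac8{\lambda^2}\Big)^r\max_\Sigma\sup_{z\in\Omega_\lambda}\|B(z)\|_2^2 .
\end{equation}
\end{prop}

{\it Proof.} The iterated commutator maps a string $Q$ to $2^r(\prod_a\Sigma_a)Q$ if $Q$ anticommutes with every $\Sigma_a$, and to $0$ otherwise. Each string in the range of $\Pi_S$ is of the first kind for at least one choice $\Sigma$. The sum over $\Sigma$ of the squared norms is thus at least $4^r\|\Pi_SB\|_2^2$. This gives the first inequality.

The maps $\frac12\ad\Sigma_a$ commute, and they are selfadjoint for the Hilbert--Schmidt product, with eigenvalues $-1,0,1$. Let $B=\sum_mB_m$, $m\in\{-1,0,1\}^S$, be the corresponding orthogonal decomposition. Then
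$$B(z)=\sum_me^{im\cdot z}B_m,\qquad
\Big\|\Big(\prod_{a\in S}\ad\Sigma_a\Big)B\Big\|_2^2=4^r\sum_{m\in\{-1,1\}^S}\|B_m\|_2^2 .$$
For $m\in\{-1,1\}^S$, the choice $z=-im\log\lambda$ gives $\lambda^{r}\|B_m\|_2\leq\|B(z)\|_2$. There are $2^r$ such $m$, and the second inequality follows. \hfill$\Box$

\subsection{Coherent states and anti-Wick symbols.}\label{s3.B}

For each location $a$, let $d_a\in\{2,4\}$ be the dimension of its Hilbert space, and let $\phi_a$ be a uniformly distributed unit vector in that space. These vectors are independent. Let $P_\phi$ be the projection on $\otimes_a\phi_a$. For a bounded function $f$ of $\phi=(\phi_a)$, set
$$Op(f)=2^n\,\E\big[f(\phi)P_\phi\big].$$
One has $Op(1)=I$ and $Op(\overline f)=Op(f)^\star$. With a traceless operator $O$ acting on $a$, we associate the symbol
\begin{equation}\label{3.3}
u_O(\phi)=(d_a+1)\langle O\phi_a,\phi_a\rangle .
\end{equation}
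It has mean zero, it is real if $O$ is selfadjoint, and $|u_O|\leq5\|O\|$.

\begin{prop}\label{p3.2}
$(i)$ If $O$ and $O'$ are traceless and act on two different locations, then $Op(u_O)=O$ and $Op(u_Ou_{O'})=OO'$.

$(ii)$ (Berezin--Lieb.) If $f$ is real, then $\tau(e^{Op(f)})\leq\E\,e^f$.
\end{prop}

{\it Proof.} $(i)$ Let $P$ be the projection on a uniform unit vector of $\C^d$. Then $\E P=I/d$, and $\E(P\otimes P)$ is the sum of the identity and the flip, divided by $d(d+1)$. Hence $\E[{\rm Tr}(OP)P]=O/(d(d+1))$ for traceless $O$. The claim follows by independence.

$(ii)$ Let $(e_l)$ be an orthonormal basis of eigenvectors of $Op(f)$. The eigenvalue of $e_l$ is the mean of $f$ for the probability density $2^n\langle P_\phi e_l,e_l\rangle$. By Jensen's inequality, its exponential is at most $2^n\E[e^f\langle P_\phi e_l,e_l\rangle]$. It remains to sum over $l$. \hfill$\Box$

\subsection{Non unitary propagators.}\label{s3.C}

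The next inequality is a standard consequence of the Lie product formula. It does not depend on the anti-selfadjoint part of the generator.

\begin{prop}\label{p3.3}
Let $B(s)$ be a piecewise continuous family of operators on $[0,1]$, and let $Y'=BY$, $Y(0)=I$. Then
\begin{equation}\label{3.4}
\|Y(1)\|_2^2\leq\sup_s\tau\big(e^{B(s)+B(s)^\star}\big).
\end{equation}
\end{prop}

{\it Proof.} Write $B=B_1+iB_2$ with $B_1$, $B_2$ selfadjoint. As $N\to\infty$, $Y(1)$ is the limit of the ordered product of the factors
$$Y_l=e^{iB_2(l/N)/N}e^{B_1(l/N)/N},\qquad1\leq l\leq N.$$
H\"older's inequality for Schatten norms bounds the $\|\cdot\|_2$ norm of this product by $\prod_l\|Y_l\|_{2N}$. Since $\|Y_l\|_{2N}=\tau(e^{2B_1(l/N)})^{1/2N}$, we obtain (\ref{3.4}). \hfill$\Box$

\section{Spin-spin interaction model.}\label{s4}

Step $t$ of a circuit occupies the time interval $[t-1,t]$. Let $G_t$ be the tensor product of its unitary gates, with the identity at measurements and resets. During the step, the Hamiltonian of the array is
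\begin{equation}\label{4.1}
\sum_aC_a(s)+\eps H(s),
\end{equation}
where the control term $C_a(s)$ is piecewise continuous, acts on the location $a$ and generates its gate.

Local faults occur on a random set $F_0$ of locations, with
\begin{equation}\label{4.2}
\PP(S\subset F_0)\leq\eps^{|S|}\quad\hbox{for all }S.
\end{equation}
At a location $a\in F_0$, the term $C_a(s)$ is arbitrary. Moreover, an arbitrary channel acts at the end of each step on the qubits of the faulty locations of that step. These faults account in particular for the errors of the pulses.

\begin{defi}\label{d4.1}
Let $P_1,P_2,\dots$ be independent uniform Pauli strings on the whole array, independent of the noise and of the local faults. In the randomized run of a circuit, one applies $P_t$ just before step $t$, and $G_tP_tG_t^\star$ just after it. The measurements and resets of step $t$ are performed next.
\end{defi}

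A CNOT gate maps Pauli strings to Pauli strings, up to a sign. Hence $G_tP_tG_t^\star$ is a product of one qubit unitaries, and all that happens between two steps is a single one qubit operation on each qubit.

Fix the local faults. Let $G(s)$ be the propagator of $\sum_aC_a(s)$ and $W(s)$ that of (\ref{4.1}), both equal to $I$ at time $t-1$. The {\it reduced propagator} of the step is
\begin{equation}\label{4.3}
U_t=G(t)^\star W(t).
\end{equation}

\begin{prop}\label{p4.2}
Conditionally on the local faults, the randomized run has the same output law as the ideal circuit in which independent random Pauli strings $Q_t$ are inserted before the gates of the steps $t$. If $S$ is a set of locations of step $t$ disjoint from $F_0$, the conditional probability that $Q_t$ is non trivial on every location of $S$ equals $\|\Pi_SU_t\|_2^2$.
\end{prop}

{\it Proof.} The operators $G(t)$ and $G_t$ are tensor products over the locations, with the same factors outside $F_0$. The step, with its final channel, therefore has Kraus operators $G_tR_mU_t$, where the $R_m$ act on faulty locations only and $\sum_mR_m^\star R_m=I$. With the two pulses, they become $G_tP_tR_mU_tP_t$.

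Expand $R_mU_t$ in Pauli strings. Conjugation by $P_t$ multiplies each string by a sign, and the signs of two different strings are uncorrelated. The averaged step is thus $G_t$ preceded by a random string $Q_t$, of law
$$\PP(Q_t=Q)=\sum_m|\tau(QR_mU_t)|^2 .$$
Each $P_t$ enters only one step, so the $Q_t$ are independent.

The probability in the statement is $\sum_m\|\Pi_S(R_mU_t)\|_2^2$. Since $R_m$ acts trivially on $S$, one has $\Pi_S(R_mU_t)=R_m\Pi_SU_t$, and the sum equals $\|\Pi_SU_t\|_2^2$. \hfill$\Box$

From now on, $F$ is the union of $F_0$ and of the set of locations where some $Q_t$ is non trivial.

We end this section with the dipolar example. The smearing argument goes back to Onsager \cite{O}.

\begin{prop}\label{p4.3}
Let the points $x_i\in\R^3$ have mutual distances at least $1$. For $i\neq j$, let $J_{i\mu,j\nu}$ be the value of $-\partial_\mu\partial_\nu|x|^{-1}$ at $x_i-x_j$. Then $-8\leq J\leq16$.
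\end{prop}

{\it Proof.} For $w=(w_i)\in(\R^3)^n$, let $m$ be the vector field equal to $6w_i/\pi$ on the ball of center $x_i$ and radius $1/2$, and to $0$ outside these balls. Let $P_\nabla$ be the orthogonal projection of $L^2(\R^3,\R^3)$ on gradients. Away from the origin, the kernel of $4\pi P_\nabla$ is the harmonic function $-\partial_\mu\partial_\nu|x|^{-1}$.

By the mean value property, the pairs of distinct balls contribute $w\cdot Jw$ to $4\pi(P_\nabla m,m)$. By rotation invariance, the ball of center $x_i$ contributes $\frac{4\pi}3\cdot\frac6\pi|w_i|_2^2=8|w_i|_2^2$. Since $0\leq P_\nabla\leq I$, we get $0\leq w\cdot Jw+8|w|_2^2\leq24|w|_2^2$. \hfill$\Box$

\section{Proof of Theorem \ref{t1.2}. (Analyticity of the reduced propagator.)}\label{s5}

In this section we only assume that the entries of $J(s)$ are bounded by $1$. This follows from either $(H_p)$ or $(H_{op})$.

During a given step, let $J^\circ(s)$ be obtained from $J(s)$ by deleting the entries which join two qubits of the same location. Then
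\begin{equation}\label{5.1}
H(s)=\sum_aH_a(s)+\frac12\sum J^\circ_{i\mu,j\nu}(s)\,\sigma_{i\mu}\sigma_{j\nu},
\end{equation}
where $H_a(s)$ is traceless, acts on $a$, and satisfies $\|H_a(s)\|\leq6+9=15$.

For a set $S$ of locations of this step, define
\begin{equation}\label{5.2}
{\cal E}(S)=\sup_s\,\sup_w\,|J^\circ(s)w|_2^2 ,
\end{equation}
where $w\in\R^{3n}$ satisfies $|w|_\infty\leq1$ and vanishes outside the qubits of $S$. For a general set $S$, let $S_t$ be its part in step $t$, and set ${\cal E}(S)=\sum_t{\cal E}(S_t)$. This is a non decreasing function of $S$.

\begin{prop}\label{p5.1}
Let $S$ be a set of $r$ locations of step $t$, and let $U_t(z)$ be defined by (\ref{3.1}) and (\ref{4.3}). If $\eps\leq1/50$ and $\lambda\geq1$, then
\begin{equation}\label{5.3}
\|U_t(z)\|_2^2\leq\exp\Big(C_0\,\eps\lambda^2\big(r+{\cal E}(S)\big)\Big),
\qquad z\in\Omega_\lambda,
\end{equation}
with $C_0=212$.
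\end{prop}

{\it Proof. First step.} The operator $U_t(z)$ is the value at time $t$ of the solution of $Y'=-i\eps V(s)Y$, $Y(t-1)=I$, where
$$V(s)=\Theta(s)H(s)\Theta(s)^{-1},\qquad\Theta(s)=e^{iM(z)}G(s)^\star .$$
By Proposition \ref{p3.3}, it suffices to bound $\tau(e^{2\eps\,\im V(s)})$ by the right hand side of (\ref{5.3}). We fix $s$ and drop it from the notations.

{\it Second step.} The operator $\Theta$ is a tensor product over the locations. Its factors are unitary outside $S$. On a location of $S$, the factor and its inverse have norm at most $\sqrt\lambda$.

The operators $\Theta\sigma_{i\mu}\Theta^{-1}$ and $\Theta H_a\Theta^{-1}$ are traceless, and each acts on one location. Let $u_{i\mu}$ and $v_a$ be their symbols (\ref{3.3}). Outside $S$, these symbols are real and $|u_{i\mu}|\leq5$. In $S$, one has $|u_{i\mu}|\leq5\lambda$ and $|v_a|\leq75\lambda$.

Since $J^\circ$ only joins different locations, (\ref{5.1}) and Proposition \ref{p3.2} $(i)$ give
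$$V=Op\Big(\sum_av_a+\frac12u\cdot J^\circ u\Big).$$
The matrix $J^\circ$ is real and symmetric. Taking imaginary parts and using Proposition \ref{p3.2} $(ii)$, we obtain
\begin{equation}\label{5.4}
\tau\big(e^{2\eps\,\im V}\big)\leq e^{150\eps\lambda r}\;\E\,e^{f\cdot\re u},
\qquad f=2\eps J^\circ\,\im u .
\end{equation}

{\it Third step.} The vector $\im u$ vanishes outside $S$. Hence $f$ depends only on the $\phi_a$ with $a\in S$, and by (\ref{5.2}),
$$|f|_2\leq10\,\eps\lambda\,{\cal E}(S)^{1/2}.$$
Fix these $\phi_a$. There are at most $6r$ indices $(i,\mu)$ in $S$, so their contribution to $f\cdot\re u$ is at most
\begin{equation}\label{5.5}
5\lambda\sqrt{6r}\,|f|_2\leq62\,\eps\lambda^2\big(r+{\cal E}(S)\big).
\end{equation}
The contributions of the locations $c\notin S$ are independent and centered. That of $c$ is bounded by $5\sqrt6\,|f_c|_2$, where $f_c$ is the restriction of $f$ to $c$. A centered variable $\xi$ with $|\xi|\leq\beta$ satisfies $\E e^\xi\leq e^{\beta^2/2}$. The average over the $\phi_c$ with $c\notin S$ therefore gives a factor at most
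\begin{equation}\label{5.6}
\exp\big(75|f|_2^2\big)\leq\exp\big(7500\,\eps^2\lambda^2{\cal E}(S)\big)
\leq\exp\big(150\,\eps\lambda^2{\cal E}(S)\big).
\end{equation}
Inequalities (\ref{5.4}), (\ref{5.5}) and (\ref{5.6}) imply (\ref{5.3}). \hfill$\Box$

\begin{prop}\label{p5.2}
Let $S$ be any set of locations, and suppose that ${\cal E}(S)\leq\kappa|S|$ with $\kappa\geq0$. Then, with $C_1=5000$,
\begin{equation}\label{5.7}
\PP(S\subset F)\leq\big(C_1(1+\kappa)\eps\big)^{|S|}.
\end{equation}
\end{prop}

{\it Proof.} We may assume $0<C_1(1+\kappa)\eps<1$. Define $\lambda\geq1$ by $\lambda^{-2}=C_0(1+\kappa)\eps$.

Condition on the local faults. Apply Propositions \ref{p4.2}, \ref{p3.1} and \ref{p5.1} to each set $S_t\setminus F_0$, and multiply over $t$. The conditional probability of $S\subset F$ is at most
$$\Big(\frac8{\lambda^2}\Big)^{|S\setminus F_0|}\exp\Big(C_0\eps\lambda^2\big(|S|+{\cal E}(S)\big)\Big)
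\leq\Big(\frac8{\lambda^2}\Big)^{|S\setminus F_0|}e^{|S|}.$$
Summing over the possible values of $S\cap F_0$ and using (\ref{4.2}), we get
$$\PP(S\subset F)\leq e^{|S|}\big(\eps+8\lambda^{-2}\big)^{|S|}.$$
Since $e(1+8C_0)\leq C_1$, this proves (\ref{5.7}). \hfill$\Box$

{\it End of the proof of Theorem \ref{t1.2}.} The block diagonal part of $J$ has norm at most $\|J\|$. Under $(H_{op})$ we thus have $\|J^\circ\|\leq2$, and ${\cal E}(S)\leq24|S|$ for every $S$. Propositions \ref{p4.2} and \ref{p5.2} give the theorem, with $C=25C_1$. \hfill$\Box$

\section{Proof of Theorem \ref{t1.1}. (Thin trees of faults.)}\label{s6}

Under $(H_p)$, the ratio ${\cal E}(S)/|S|$ need not be bounded. We show that a failure of ${\cal C}_k$ forces faults on a large set for which it is bounded. Set
$$\gamma=\frac2p-1\in(0,1],$$
and fix an integer $b$ with $b^\gamma\geq4$. Let $A$ and ${\cal C}_k$ be given by Theorem \ref{t2.1} for this $b$.

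Let ${\bf1}_{S_t}\in\R^n$ be the indicator of the qubits of $S_t$, and define
\begin{equation}\label{6.1}
{\cal K}(S)=27\sum_t|K{\bf1}_{S_t}|_2^2=\sum_{a,c\in S}q_{ac}.
\end{equation}
Here $q_{ac}=27\,K{\bf1}_a\cdot K{\bf1}_c$ if $a$ and $c$ belong to the same step, and $q_{ac}=0$ otherwise. These coefficients are nonnegative.

\begin{prop}\label{p6.1}
Under $(H_p)$, one has ${\cal E}(S)\leq{\cal K}(S)\leq108\,|S|^{2-\gamma}$ for every $S$.
\end{prop}

{\it Proof.} For $w$ as in (\ref{5.2}), one has $|(J^\circ w)_{j\nu}|\leq3(K{\bf1}_{S_t})_j$. Squaring and summing over $j$ and $\nu$ gives the first inequality.

Let $I$ be a set of $m$ qubits. The rows and the columns of $K$ have $\ell^p$ norm at most $1$. Hence $|K{\bf1}_I|_p\leq m$ and $|K{\bf1}_I|_\infty\leq m^{1-1/p}$, and
$$|K{\bf1}_I|_2^2\leq|K{\bf1}_I|_p^p\,|K{\bf1}_I|_\infty^{2-p}\leq m^{3-2/p}=m^{2-\gamma}.$$
Since $1\leq2-\gamma\leq2$, we get ${\cal K}(S)\leq27\sum_t(2|S_t|)^{2-\gamma}\leq108|S|^{2-\gamma}$. \hfill$\Box$

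A {\it tree of degree $d$} is obtained by choosing a $k$-rectangle, then $d$ distinct rectangles of order $k-1$ in it, then $d$ distinct rectangles of order $k-2$ in each of those, and so on. Its leaves are $d^k$ distinct locations. A tree of degree $2$ is called {\it thin} if its set $S$ of leaves satisfies ${\cal K}(S)\leq216\cdot2^k$.

\begin{prop}\label{p6.2}
Every tree of degree $b$ contains a thin tree.
\end{prop}

{\it Proof.} At each vertex, keep two of the $b$ children, uniformly and independently. Let $S$ be the set of leaves which remain connected to the root.

A given leaf belongs to $S$ with probability $(2/b)^k$. If the smallest rectangle containing two distinct leaves has order $j$, both belong to $S$ with probability
$$\Big(\frac2b\Big)^{k-j}\frac2{b(b-1)}\Big(\frac2b\Big)^{2(j-1)}\leq\Big(\frac2b\Big)^{k+j}.$$
The tree has $b^{k-j}$ vertices of order $j$, each with $b^j$ leaves. We apply Proposition \ref{p6.1} to the leaves of each vertex, and use $q_{ac}\geq0$. This gives
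$$\E\,{\cal K}(S)\leq\sum_{j=0}^k\Big(\frac2b\Big)^{k+j}b^{k-j}\,108\,b^{j(2-\gamma)}
=108\cdot2^k\sum_{j=0}^k\big(2b^{-\gamma}\big)^j\leq216\cdot2^k .$$
At least one choice is therefore thin. \hfill$\Box$

{\it End of the proof of Theorem \ref{t1.1}.} By Proposition \ref{p4.2} and Theorem \ref{t2.1}, the distance between the two output laws is at most the probability that some $k$-rectangle is bad for $F$. A bad $k$-rectangle is the root of a tree of degree $b$ with all its leaves in $F$. By Proposition \ref{p6.2}, $F$ then contains the leaves of a thin tree.

Being thin does not depend on the faults. For a given thin tree with set of leaves $S$, Propositions \ref{p6.1} and \ref{p5.2} give
$$\PP(S\subset F)\leq(217\,C_1\eps)^{2^k}.$$
A tree of degree $2$ has fewer than $2^k$ internal vertices, with at most $A^2$ choices at each of them. The number of such trees is thus at most $AL\,A^{2\cdot2^k}$. We obtain (\ref{1.3}) with
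$$\eps_0=\frac1{217\,C_1A^2}.$$
This constant depends only on $b$, hence only on $p$. \hfill$\Box$

\section{Proof of Theorem \ref{t1.3}. (Optimality of the exponents.)}\label{s7}

We identify the qubits with the points of $\Lambda=\{1,\dots,\ell\}^D$. The letter $\Lambda'$ denotes either the even or the odd sublattice of $\Lambda$.

\begin{prop}\label{p7.1}
Fix $q\in(0,1)$. Let $\Gamma$ contain each point of $\Lambda\setminus\Lambda'$ independently with probability $q$, and set
$$\rho_i=\sum_{j\in\Gamma}|i-j|^{-D},\qquad i\in\Lambda' .$$
Then $\min_i\rho_i$ tends to infinity in probability as $\ell\to\infty$.
\end{prop}

{\it Proof.} Keep only the terms with $|i-j|\geq\sqrt\ell$. The cube $\Lambda$ contains a cube of side $\lfloor\ell/2\rfloor$ with a corner at $i$. The mean of the truncated sum is thus at least $c\,q\log\ell$ for large $\ell$, with $c>0$ depending on $D$.

The sum of the squares of its coefficients is $O(\ell^{-D/2})$. By Hoeffding's inequality, it falls below its mean by more than $1$ with probability at most $\exp(-c'\ell^{D/2})$. A union bound over $i$ ends the proof. \hfill$\Box$

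A channel is entanglement breaking if it consists of a measurement followed by a preparation. This property is preserved by mixtures, by tensor products, and by composition with arbitrary channels. On one qubit, such a channel has entanglement fidelity at most $1/2$.

In both cases we construct a Hamiltonian depending on independent uniform signs $\xi$. Its averaged channel will be a mixture of channels in which the entanglement breaking ones have weight $1-o(1)$ as $\ell\to\infty$. The mean fidelity of any memory is then at most $1/2+o(1)$, and some value of the signs gives the theorem.

For a Pauli string $P$, let $\Delta_P$ be the channel $B\mapsto\frac12(B+PBP)$. Conjugation by $e^{-i\xi\theta P}$, averaged over the sign $\xi$, is the channel
\begin{equation}\label{7.1}
(1-2\sin^2\theta)\,{\rm id}+2\sin^2\theta\,\Delta_P .
\end{equation}

{\it Proof of $(i)$.} Divide the step into four equal parts, one for each pair $(\Lambda',\mu)$ with $\mu\in\{1,3\}$. During that part, take
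$$H=\sum_{j\notin\Lambda'}\xi_j\,\sigma_{j\mu}
+\sum_{i\in\Lambda',\,j\notin\Lambda'}\xi_{ij}\,|i-j|^{-D/2}\,\sigma_{i\mu}\sigma_{j\mu},$$
with new signs in each part. This satisfies (\ref{1.2}) for all $\alpha\leq D/2$. The terms commute, so the averaged channel of the part is a product of channels (\ref{7.1}).

The one body factors apply $\Delta_{\sigma_{j\mu}}$ on a random set $\Gamma$ as in Proposition \ref{p7.1}, with $q=2\sin^2(\eps/4)$. Condition on $\Gamma$. One has
$$\Delta_{\sigma_{j\mu}}\Delta_{\sigma_{i\mu}\sigma_{j\mu}}=\Delta_{\sigma_{j\mu}}\Delta_{\sigma_{i\mu}},$$
so that, for $j\in\Gamma$, we may replace $\sigma_{i\mu}\sigma_{j\mu}$ by $\sigma_{i\mu}$ in the two body factors. For each $i\in\Lambda'$, the channel then contains the factor $\eta_i\,{\rm id}+(1-\eta_i)\Delta_{\sigma_{i\mu}}$, where
$$0\leq\eta_i=\prod_{j\in\Gamma}\cos\Big(\frac\eps2|i-j|^{-D/2}\Big)\leq e^{-\eps^2\rho_i/8}.$$
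By Proposition \ref{p7.1}, with probability $1-o(1)$, all the $\eta_i$ of the four parts are at most $1/3$.

Pauli channels commute, so we may group the two factors acting on a given qubit. Their product multiplies $\sigma_1,\sigma_2,\sigma_3$ by nonnegative numbers whose sum is at most $\frac13+\frac19+\frac13<1$. It is thus a mixture of the three channels $\Delta_{\sigma_\mu}$ and of the completely depolarizing channel. These four channels are entanglement breaking. This holds for every qubit, so the channel of the whole step is entanglement breaking. \hfill$\Box$

{\it Proof of $(ii)$.} Use one half of the step for each sublattice $\Lambda'$, with a new bath. Divide each half into three periods of length $1/6$. To each $j\notin\Lambda'$, attach a bath system with basis $|0\rangle,|1\rangle,|-1\rangle$, initially in the state $|0\rangle$. Let $N_j$ be the operator which multiplies each basis vector by its label.

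In the first period, take $h_{j3}=|0\rangle\langle1|+|1\rangle\langle0|$, all other coefficients being zero. According as $\sigma_{j3}=\pm1$, the bath system is left in one of two unit vectors, whose scalar product is $\cos(\eps/3)=:1-q$.

In the second period, $H=0$. The bath Hamiltonian maps these two vectors to $\sqrt{1-q}\,|0\rangle+\sqrt q\,|\pm1\rangle$, which have the same scalar product. The state now lies in the subspace where $\sigma_{j3}N_j=N_j^2$ for all $j\notin\Lambda'$. For every initial state of the array, the set $\Gamma=\{j:N_j\neq0\}$ has the law of Proposition \ref{p7.1}.

In the third period, take for $i\in\Lambda'$ and $j\notin\Lambda'$,
$$J_{i3,j3}=\xi_i\,g_i\,|i-j|^{-D}N_j,\qquad g_i=\min\Big(1,\frac{3\pi}{2\eps\rho_i}\Big),$$
with $g_i=1$ if $\rho_i=0$. These coefficients are functions of the commuting operators $N_j$, and their norms are at most $|i-j|^{-D}$. The subspace above is invariant, and on it $H=\sum_i\xi_ig_i\rho_i\,\sigma_{i3}$.

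With probability $1-o(1)$, one has $\rho_i\geq3\pi/(2\eps)$ for all $i$. Each qubit of $\Lambda'$ is then conjugated by $e^{-i\xi_i\pi\sigma_{i3}/4}$, which by (\ref{7.1}) averages to $\Delta_{\sigma_{i3}}$. After the two halves, every qubit has been completely dephased, and the channel is entanglement breaking. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} D. Aharonov, M. Ben-Or, {\it Fault-tolerant quantum computation with constant error rate}, SIAM J. Comput. 38 (2008), 1207--1282.

\bibitem{AKP} D. Aharonov, A. Kitaev, J. Preskill, {\it Fault-tolerant quantum computation with long-range correlated noise}, Phys. Rev. Lett. 96 (2006), 050504.

\bibitem{AGP} P. Aliferis, D. Gottesman, J. Preskill, {\it Quantum accuracy threshold for concatenated distance-3 codes}, Quantum Inf. Comput. 6 (2006), 97--165.

\bibitem{ALN} L. Amour, R. Lascar, J. Nourrigat, {\it Weyl calculus in QED I. The unitary group}, arXiv preprint (October 2015).

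\bibitem{B} F. A. Berezin, {\it Covariant and contravariant symbols of operators}, Math. USSR Izv. 6 (1972), 1117--1151.

\bibitem{BGV} N. P. Breuckmann, L. Golowich, U. Vazirani, {\it Fault-tolerant quantum computation with adversarial errors}, arXiv:2608.16857.

\bibitem{CL} C.-F. Chen, A. Lucas, {\it Optimal Frobenius light cone in spin chains with power-law interactions}, Phys. Rev. A 104 (2021), 062420.

\bibitem{HPA} W. W. Ho, I. Protopopov, D. A. Abanin, {\it Bounds on energy absorption and prethermalization in quantum systems with long-range interactions}, Phys. Rev. Lett. 120 (2018), 200601.

\bibitem{HL} A. Hutter, D. Loss, {\it Breakdown of surface-code error correction due to coupling to a bosonic bath}, Phys. Rev. A 89 (2014), 042334.

\bibitem{K} E. Knill, {\it Quantum computing with realistically noisy devices}, Nature 434 (2005), 39--44.

\bibitem{L} E. H. Lieb, {\it The classical limit of quantum spin systems}, Comm. Math. Phys. 31 (1973), 327--340.

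\bibitem{NP} H. K. Ng, J. Preskill, {\it Fault-tolerant quantum computation versus Gaussian noise}, Phys. Rev. A 79 (2009), 032318.

\bibitem{NC} E. Novais, A. H. Castro-Neto, {\it Quantum decoherence of the surface code: a generalized Caldeira-Leggett approach}, arXiv:2604.18968.

\bibitem{O} L. Onsager, {\it Electrostatic interaction of molecules}, J. Phys. Chem. 43 (1939), 189--196.

\bibitem{P} J. Preskill, {\it Sufficient condition on noise correlations for scalable quantum computing}, Quantum Inf. Comput. 13 (2013), 181--194.

\bibitem{R} B. R\'ath, {\it A short proof of the phase transition for the vacant set of random interlacements}, Electron. Commun. Probab. 20 (2015).

\bibitem{TB} B. M. Terhal, G. Burkard, {\it Fault-tolerant quantum computation for local non-Markovian noise}, Phys. Rev. A 71 (2005), 012336.

\bibitem{VF} N. R. S. van Venrooij, M. E. Flatt\'e, {\it Long-range correlated quantum errors from diffuson-correlated dephasing}, arXiv:2611.13156.

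\bibitem{WE} J. J. Wallman, J. Emerson, {\it Noise tailoring for scalable quantum computation via randomized compiling}, Phys. Rev. A 94 (2016), 052325.

\end{thebibliography}

\end{document}
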